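\documentclass[prb,aps,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\re{\mathop{\rm Re}}
\def\im{\mathop{\rm Im}}

\begin{document}

\title{Zeros of the partition function of the van der Waals gas at all temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a finite volume $V$, the grand partition function of the van der Waals gas is a polynomial in the fugacity. Its zeros have been computed for small systems, and a limiting pattern has been inferred from the equation of state. We derive the pattern rigorously from the polynomial itself, at every temperature. The zeros collect on a half-line of the negative axis and on two conjugate analytic arcs. We find their density, and locate the individual zeros to $O(V^{-2})$ at the regular points of these curves. The zeros approach the ends of the arcs as $V^{-1}$, $V^{-3/4}$ and $V^{-2/3}$ below, at and above the critical temperature, with explicit constants. The modulus is shown to increase along each arc. Below the critical temperature, the smallest modulus of a zero therefore tends to the fugacity at which the gas condenses.
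\end{abstract}

\maketitle

\section{Introduction}

The van der Waals gas is usually the first system in which a student meets a phase transition. The isotherms are drawn, the Maxwell construction is made, and all the variables stay real. Yang and Lee\cite{yang52,lee52} showed that condensation may also be read from the zeros of the grand partition function at complex fugacity. For an attractive lattice gas they proved that the zeros lie on a circle. The van der Waals gas has no particle-hole symmetry and no circle theorem, so the curves which carry its zeros have to be found.

Hemmer and Hauge,\cite{hemmer64} and Hemmer {\it et al.},\cite{hemmer66} studied this problem by continuing the equation of state to complex values. The qualitative picture is theirs: part of the distribution lies on the negative axis, and two arms branch off it and reach the positive axis at the critical temperature $T_c$. As the review of Bena {\it et al.}\cite{bena05} explains, matching the sheets of an equation of state does not in general guarantee a unique set of zeros. Van Dijk {\it et al.}\cite{vandijk13} computed the zeros of the finite polynomial for $V=40$ at three temperatures, and observed that they close in on the positive axis for $T\le T_c$. We know of no proof that the zeros of this polynomial have a limiting distribution.

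Rigorous results are available for related polynomials. Kabluchko\cite{kab22} found the limiting distribution for the Curie-Weiss magnet, and Li {\it et al.}\cite{li26} have studied its finer asymptotics. There the circle theorem fixes the curve in advance. Kabluchko\cite{kab25} also treated real-rooted polynomials whose coefficients are multiplied by a Gaussian factor of the repulsive sign, which keeps the zeros real. H\"ofert {\it et al.}\cite{hofert25} obtained complex curves of zeros for powers of a fixed polynomial under the heat flow. None of these results covers the van der Waals gas. Near a transition, the quantization of zeros between two competing phases\cite{biskup00} and the mean-field scaling exponents\cite{itzykson83,wada26} are familiar, and we make no claim to these ideas.

In this paper we determine the zeros of the polynomial of Ref.~\onlinecite{vandijk13} for large $V$ at every temperature. We write it as an exact contour integral over a complex density, and use the classical minimax choice of contour.\cite{debruijn} The main task is to decide, for every complex fugacity, which saddle points lie on this contour. We do this by separating the saddle points with a hyperbola and a straight line. Two inequalities, proved in the Appendix, then show that each arm is a single arc along which both the argument and the modulus of the fugacity increase. The results are collected in the theorem of Sec.~\ref{sec:zeros}.

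\section{Partition Function}

\subsection{van der Waals gas}

We take the excluded volume per particle as the unit of volume, and write $\nu=27T_c/8T$. The canonical partition function is $Z_N=(V-N)^Ne^{\nu N(N-1)/V}/N!$. Absorbing a factor $e^{-\nu/V}$ in the fugacity $z=e^h$, we have
\beq
{\cal Z}_V(z)=\sum_{0\le N<V}F(N),\qquad
F(n)=\frac{(V-n)^n\,e^{hn+\nu n^2/V}}{\Gamma(n+1)} .
\label{Z}
\eeq
The zeros of Ref.~\onlinecite{vandijk13} are those of ${\cal Z}_V$ multiplied by $e^{\nu/V}$. We put $h=\xi+i\theta$. Since the coefficients are real, it is enough to take $0\le\theta\le\pi$.

For a complex density $\rho=x+iy$ outside $[0,1]$ we define, with the principal logarithm,
\begin{align}
S(\rho,h)&=\rho\,[\ln(1-1/\rho)-i\pi+1+\nu\rho+h],\\
H(\rho)&=i\pi-\ln(1-1/\rho)+\frac{\rho}{1-\rho}-2\nu\rho,\qquad
P(\rho)=\frac{\rho}{1-\rho}-\nu\rho^2 .
\end{align}
On $(0,1)$ we take the limits from above. There $H$ and $P$ are the chemical potential and the pressure, divided by $k_BT$. Differentiation and substitution give
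\beq
\partial_\rho S=h-H,\qquad S(\rho,H(\rho))=P,\qquad P'=\rho H',\qquad
H'=\frac1t-2\nu,\qquad t=\rho(1-\rho)^2 .
\label{id}
\eeq
In particular, $dP/dh=\rho$ along any root of $H(\rho)=h$.

For real $h$, the equilibrium density maximizes $S$ on $[0,1)$. The maximum is unique and nondegenerate, with two exceptions. For $T<T_c$, at the Maxwell value of $h$, there are two equal nondegenerate maxima $\rho_g<1/3<\rho_l$. For $T=T_c$, at $h=H(1/3)$, there is a quartic maximum at $\rho=1/3$. In both cases we call the exceptional value $h_e$.

\subsection{Contour integral}

Let $C$ be a loop which starts at $\rho=1$, runs through the upper half-plane to the negative axis, and returns through the lower half-plane. We take it to be vertical near $\rho=1$. By the residue theorem,
\beq
{\cal Z}_V=\int_{VC}\frac{F(n)\,dn}{e^{2\pi in}-1}
=-\frac1{2\pi i}\int_{VC}\Gamma(-n)(V-n)^ne^{(h-i\pi)n+\nu n^2/V}dn .
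\eeq
The integrand has no poles at the negative integers, and is $O(|V-n|^{V-1})$ at $n=V$. For small $\delta$, the parts of $C$ within $\delta$ of $\rho=1$ contribute $O((c\delta)^V)$, with $c$ independent of $\delta$. They will always be negligible. On the rest of $C$, Stirling's formula gives
\beq
{\cal Z}_V\simeq i\sqrt{\frac V{2\pi}}\int_C(-\rho)^{-1/2}e^{VS(\rho,h)}\,[1+O(1/V)]\,d\rho .
\label{int}
\eeq
The saddle points are the roots of $H(\rho)=h$. A simple one, crossed along its path of steepest descent, contributes
\beq
\pm P'(\rho)^{-1/2}e^{VP(\rho)}[1+O(1/V)] .
\label{term}
\eeq

\section{Complex Densities}

\subsection{The edge}

From Eq.~(\ref{id}),
\beq
\partial_x\im H=-\partial_y\re H=-\frac{y}{|t|^2}\,[(1-x)(1-3x)-y^2].
\label{hyp}
\eeq
The bracket vanishes on a hyperbola. Let $L$ be the upper half of its left branch, which starts at $\rho=1/3$. Its upward tangent has argument between $\pi/2$ and $2\pi/3$.

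For fixed $y>0$, $\im H$ tends to $\pi-2\nu y$ as $x\to\pm\infty$. As $x$ increases, it first falls, then rises, and then falls again. Its strict minimum is therefore on $L$, and to the left of $L$ it is below $\pi-2\nu y$.

On $L$ the quantity $t=2(1-x)(1-2x)^2$ is real, and increases with $y$ from $4/27$ to infinity. Along $L$, $\im H$ starts from $0$, with $d\im H/dy=1/t-2\nu$. Let $\theta_e$ be its maximum on $L$.

If $T\le T_c$, then $\theta_e=0$. If $T>T_c$, the maximum is attained only at the point $\rho_c=x_c+iy_c$ where $H'=0$, and $0<\theta_e<\pi-2\nu y_c$. In this case we define $h_e=H(\rho_c)$. Since $L$ carries the minimum on each horizontal line,
\beq
\im H\le\theta_e\ \text{ on } L,\qquad \im H\ge\theta_e\ \text{ on the line } y=y_c ,
\label{sep}
\eeq
with equality only at $\rho_c$. The first inequality also holds for $T\le T_c$, strictly when $y>0$.

We put $z_e=e^{h_e}$. For $T\ge T_c$ this is the branch point of the equation of state, and it has an elementary form. With $p=\rho/(1-\rho)$ we have $H=\ln p+p-2\nu\rho$, and $H'=0$ reads $(1+p)^3=2\nu p$. Substitution shows that
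\beq
h_e=\ln p-1-p-p^2,\qquad p=\frac{e^{3i\alpha}}{2\cos\alpha},\qquad
\frac T{T_c}=\frac{27\cos^2\alpha}{(4\cos^2\alpha-1)^3},\qquad 0\le\alpha<\frac\pi3 .
\label{edge}
\eeq
Thus $z_e=\frac12e^{-7/4}$ at $T_c$. Just above $T_c$, $\theta_e\sim9\alpha^3\sim\sqrt3\,(T/T_c-1)^{3/2}$.

\subsection{Gas and liquid roots}

For $0<\theta<\pi$, the equation $H(\rho)=h$ has exactly two roots in the upper half-plane, counted with multiplicity. To see this, note that $\im H$ is $0$ or $\pi$ on the real axis, while $|H|\to\infty$ at $0$, $1$ and $\infty$. No root can reach the boundary while $h$ stays in a compact part of the strip, so the number of roots is constant.

We count them as $\xi\to-\infty$. There is one root $\rho\sim e^h$, and one root $\rho=(i\pi-1-h)/2\nu+o(1)$. A root near $1$ would need $\re p\to-\infty$ with $\im p>0$. This is impossible, because then
\[
\im H-\pi=\im p\left(1-\frac{2\nu}{|1+p|^2}\right)-\arctan\frac{\im p}{|\re p|}>0 .
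\]
As $\xi\to+\infty$, one root is again $(i\pi-1-h)/2\nu+o(1)$, and the other must tend to $1$. These limits are uniform in $\theta$.

By Eq.~(\ref{sep}), no root can cross $L$ while $\theta>\theta_e$, and no root can cross $y=y_c$ while $\theta<\theta_e$. The limits just found show on which side each root lies.
\begin{enumerate}
\item[(i)] For $\theta_e<\theta<\pi$ there is one root $\rho_g$ to the left of $L$, and one root $\rho_l$ to its right.
\item[(ii)] For $0<\theta\le\theta_e$ and $h\neq h_e$, exactly one root has $y<y_c$. We call it the lower root.
\item[(iii)] For $\theta=\theta_e>0$ and $h\ne h_e$, both separations hold. The lower root is $\rho_g$ if $\xi<\re h_e$, and $\rho_l$ if $\xi>\re h_e$.
\end{enumerate}

Both roots extend continuously to $\theta=\pi$, since their sets of limit points are connected and discrete. On the negative axis $\re H$ decreases from $+\infty$ to $-\infty$, so $\re H=\xi$ has one negative solution $x_0$. As $H'(x_0)<0$, we have $\rho_g=x_0$ at $\theta=\pi$. The root $\rho_l$ is then either real and greater than $1$, or non-real. Any non-real root in the upper half-plane persists for $\theta<\pi$, and so must be $\rho_l$.

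We shall need one fact about the real axis:
\beq
\text{if } x>1 \text{ and } \re H(x)=\xi,\quad\text{then}\quad P(x)<-1<P(x_0).
\label{real}
\eeq
The first inequality is clear. With $u=1/(x-1)$ we have $\xi+1=\ln(1+u)-u-2\nu x<0$. The second inequality follows from
\beq
P(x_0)=x_0\ln(1-1/x_0)+(\xi+1)x_0+\nu x_0^2>-1\qquad(\xi<-1).
\label{low}
\eeq

\subsection{The curve of complex coexistence}
\label{sec:curve}

Put $D=\rho_l-\rho_g$ and $\Delta(h)=\re[P(\rho_l)-P(\rho_g)]$. We prove in the Appendix that
\begin{align}
\re D&>0\quad\text{wherever $\rho_g$ and $\rho_l$ have been defined and are distinct},\label{ineq1}\\
\im D&\ne0\quad\text{wherever } \Delta=0 \text{ and } \theta_e<\theta<\pi .\label{ineq2}
\end{align}
Now $\partial_\xi\Delta=\re D$, and $\Delta\sim\pm\xi^2/4\nu$ as $\xi\to\pm\infty$, uniformly in $\theta$. For each $\theta\in(\theta_e,\pi]$, therefore, $\Delta$ vanishes at exactly one point $\xi=\xi_0(\theta)$, and $\xi_0$ is bounded.

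At $\xi_0(\pi)$ the root $\rho_l$ is non-real, by Eq.~(\ref{real}). Hence $\xi_0$ is analytic up to $\theta=\pi$, and $\im D>0$ there. By Eq.~(\ref{ineq2}) and continuity,
\beq
\frac{d\xi_0}{d\theta}=\frac{\im D}{\re D}>0 .
\label{ode}
\eeq
We call $\gamma$ the arc $z=\exp[\xi_0(\theta)+i\theta]$, $\theta_e<\theta\le\pi$. It ends on the negative axis at $z=-r$, where $r=e^{\xi_0(\pi)}$.

Its other end is $z_e$. For $T>T_c$ this is because $\Delta$ is strictly increasing on the line $\theta=\theta_e$, and vanishes at $h_e$. For $T\le T_c$ it is shown in Sec.~\ref{sec:dist}.

\section{Lee-Yang Zeros}
\label{sec:zeros}

Let
\beq
\Lambda=\gamma\cup\bar\gamma\cup\{z_e,\bar z_e\}\cup(-\infty,-r] .
\eeq
Outside $\Lambda$ we define a density $\rho(z)$ as follows. For $\theta>\theta_e$ it is $\rho_g$ if $\xi<\xi_0(\theta)$, and $\rho_l$ if $\xi>\xi_0(\theta)$. For $0<\theta\le\theta_e$ it is the lower root. On the positive axis it is the equilibrium density. Finally, $\rho(0)=0$ and $\rho(\bar z)=\overline{\rho(z)}$.

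\medskip\noindent{\bf Theorem.} Fix any $T>0$, and let $V\to\infty$.

(a) Uniformly on compact sets disjoint from $\Lambda$,
\beq
{\cal Z}_V(z)=A\,e^{VP}[1+O(1/V)],\qquad P=P(\rho(z)),\quad A=P'(\rho(z))^{-1/2}.
\label{one}
\eeq
Here $A$ is analytic, and positive for $z>0$. Such sets contain no zeros when $V$ is large.

(b) Take a point of $\Lambda$ other than $-r$ and, if $T\ge T_c$, other than $z_e$ and $\bar z_e$. Let $P_\pm$ and $A_\pm$ be the continuations of $P$ and $A$ from the two sides of $\Lambda$. In a fixed neighborhood of the point the zeros are simple, and are given to within $O(V^{-2})$ by
\beq
V(P_+-P_-)+\ln(A_+/A_-)=(2k+1)\pi i,\qquad k\in\mathbb Z .
\label{quant}
\eeq
Near a point of $(-\infty,-r)$ they are exactly real.

(c) The counting measure of the zeros, divided by $V$, converges weakly to the probability measure
\beq
\frac{|\rho_l-\rho_g|^2}{2\pi\re(\rho_l-\rho_g)}\,d\theta\ \text{ on $\gamma$ (and its image on $\bar\gamma$)},\qquad
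\frac{\im\rho_l}{\pi}\,d\xi\ \text{ on }(-\infty,-r].
\label{dens}
\eeq
The fraction of non-real zeros tends to $\im P(\rho_l)/\pi$, evaluated at $z=-r$.

(d) On the scales $V^{-1}$, $V^{-3/4}$ and $V^{-2/3}$ respectively, the zeros near $h_e$ are
\begin{align}
T<T_c:\quad& h_k=h_e+\frac{\frac12\ln[P'(\rho_l)/P'(\rho_g)]+(2k+1)\pi i}{V(\rho_l-\rho_g)}+O(V^{-2}),\label{below}\\
T=T_c:\quad& h_k=h_e+i\,(243/64)^{1/4}\sigma_kV^{-3/4}+o(V^{-3/4}),\label{at}\\
T>T_c:\quad& h_k=h_e+a_k\lambda^{-1}V^{-2/3}+o(V^{-2/3}).\label{above}
\end{align}
In Eq.~(\ref{below}), $\rho_g$ and $\rho_l$ are the coexisting densities. The $\sigma_k$ are the zeros of $\int_{-\infty}^\infty e^{-v^4+i\sigma v}dv$, which are real and infinite in number.\cite{polya23} The $a_k$ are the zeros of the Airy function Ai, and $\lambda$ is the cube root of $2/H''(\rho_c)$ with positive imaginary part.

(e) The smallest modulus of a zero tends to $|z_e|$.

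\medskip
The rest of this section is the proof.

\subsection{Choice of the contour}

Fix $h$ with $0<\theta\le\pi$, and let $f=\re S(\rho,h)$. Then
\beq
\partial_xf=\xi-\re H,\qquad \partial_yf=\im H-\theta,\qquad
f(\bar\rho)=f(\rho)-2(\pi-\theta)y .
\label{grad}
\eeq
By the last relation we need only find the upper half of $C$. Its mirror image will serve as the lower half.

We work in the strip $K=\{0\le y\le Y\}$. If $\theta\le\theta_e$ we take $Y=y_c$. Otherwise we take $Y>1$ so large that both roots lie below the top edge, that $\re H'<0$ on that edge, and that $f(iY)<f(x_0)$. This is possible, uniformly for bounded $h$, because $f(iY)\sim-\nu Y^2$.

The function $f$ is continuous on $K$, with $f(0)=0$ and $f(1)=-\infty$, and it tends to $+\infty$ as $|x|\to\infty$. On the negative axis it is strictly convex, with minimum $f(x_0)=P(x_0)$.

Let $U$ be the infimum, over paths in $K$ from $x_0$ to $1$, of the maximum of $f$ on the path. By compactness, $x_0$ and $1$ lie in one component of $\{f\le U\}$. For fixed $Y$, $U$ is continuous in $\xi$.

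Call a point with $f=U$ {\it ordinary} if $f$ decreases strictly, throughout a neighborhood of the point, along some fixed direction that does not lead out of $K$. The set $\{f<U\}$ is then nonempty and connected in small rectangles about the point. We claim that every point with $f=U$ is either ordinary or a root of $H=h$. In the interior of $K$ this is clear. On the boundary we use Eq.~(\ref{grad}).
\begin{itemize}
\item On $(0,1)$, $\partial_yf=-\theta<0$. Near $\rho=0$, $\partial_xf>0$.
\item On the negative axis, $\partial_xf\neq0$ except at $x_0$. If $\theta=\pi$, then $x_0$ is a root. If $\theta<\pi$, it is a strict local minimum of $f$ in $K$, so that $f(x_0)<U$.
\item On $(1,\infty)$, a point with $\partial_xf=0$ has $f=P(x)<f(x_0)\le U$, by Eq.~(\ref{real}).
\item On the top edge with $\theta\le\theta_e$, Eq.~(\ref{sep}) gives $\partial_yf>0$, except at $\rho_c$ when $\theta=\theta_e$. At that point $\partial_xf\ne0$, unless $h=h_e$.
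\item On the top edge with $\theta>\theta_e$, $f$ is strictly convex, and its minimum is below $U$.
\end{itemize}

Let $E$ consist of $\{f<U\}$ together with the roots at level $U$. Each point of $\{f\le U\}$ has arbitrarily small neighborhoods whose intersection with $E$ is nonempty and arcwise connected. The arc component of $E$ picked out in this way is locally constant on $\{f\le U\}$. Hence there is a path in $E$ from $x_0$ to $1$. By the definition of $U$, it contains at least one root at level $U$.

After removing loops and detours, the path meets each such root once, and crosses it from one valley into another. The exception is the root $x_0$ for $\theta=\pi$, where the path starts and the mirror image completes the crossing. Since $\{f<U\}$ is open in $K$, we may keep the path in $y>0$ except at its ends, and make it vertical there.

For $h\ne h_e$ the saddle point method now applies to Eq.~(\ref{int}). It shows that ${\cal Z}_V$ is the sum of the terms (\ref{term}) from the roots on the path, together with those from their mirror images when $\theta=\pi$. After a small deformation near each root, the same contour serves for all nearby $h$. The formula therefore holds uniformly in a complex neighborhood of $h$, with analytic error terms.

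\subsection{Calculation of ${\cal Z}_V(z)$}

It remains to identify the roots on the path. For $0<\theta\le\theta_e$ the only root in $K$ is the lower root, which gives Eq.~(\ref{one}).

For $\theta>\theta_e$, $U$ equals $\re P(\rho_g)$ or $\re P(\rho_l)$. We vary $\xi$ over a long interval, with $\theta$ and $Y$ fixed. The two values differ except at $\xi_0(\theta)$, so by continuity the choice is constant on each side of that point. It is fixed by the following bounds, which do not depend on $Y$.
\begin{itemize}
\item As $\xi\to-\infty$, $U\ge P(x_0)>-1$ by Eq.~(\ref{low}), while $\re P(\rho_l)\to-\infty$.
\item As $\xi\to+\infty$, $\re P(\rho_g)\to-\infty$. Every path meets the broken line that runs from $\frac12$ to $\frac12+i$ and then horizontally to $+\infty$. On this line $f\ge\xi/2-{\rm const}$ for $\xi\ge0$, so $U\to+\infty$.
\end{itemize}
Thus the path passes through $\rho_g$ for $\xi<\xi_0$, and through $\rho_l$ for $\xi>\xi_0$.

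At $\xi=\xi_0$ it must pass through both. Otherwise the formula obtained there, which is valid in a neighborhood, would contradict the growth rate just found on one of the two sides. The same comparison shows that the signs in (\ref{term}) are those continued from the two sides. We conclude that
\beq
{\cal Z}_V=A_+e^{VP_+}[1+O(1/V)]+A_-e^{VP_-}[1+O(1/V)]
\label{two}
\eeq
near each point of $\gamma$ other than $-r$. Equation~(\ref{two}) also holds near $(-\infty,-r)$, where the two terms come from $\rho_l$ and $\bar\rho_l$.

Next let $h$ be near a real value. In this paragraph $S$ denotes the analytic continuation of its real values on $(0,1)$. Since $N!\ge(N/e)^N$, we have $|F(N)|\le e^{VS(N/V,\xi)}$. Up to exponentially smaller terms, the sum (\ref{Z}) may thus be restricted to small intervals of $N/V$ about the global maxima of $S$. For one such interval, with half-integer ends $n_1$ and $n_2$, the residue theorem gives
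\beq
\sum_{n_1<N<n_2}F(N)=\int_{n_1}^{n_2}F\,dn+\sum_\pm\int_{C_\pm}\frac{F(n)\,dn}{e^{\mp2\pi in}-1}.
\eeq
Here $C_\pm$ runs from $n_1$ to $n_2$ along three sides of a rectangle of height $\pm\delta V$. On the horizontal sides the kernel is $O(e^{-2\pi\delta V})$, while $\re S$ rises by at most $\delta|\theta|+O(\delta^2)$. On the vertical sides the kernel is bounded by $1$, and $\re S$ stays below its maximum by a fixed amount. For small $\delta$ the last two integrals are therefore exponentially smaller than the largest term of the sum. What remains is
\beq
\sqrt{\frac V{2\pi}}\int\rho^{-1/2}e^{VS(\rho,h)}[1+O(1/V)]\,d\rho .
\label{laplace}
\eeq
Laplace's method gives Eq.~(\ref{one}) near every real $h\ne h_e$. It gives Eq.~(\ref{two}) near $h_e$ when $T<T_c$.

These local formulas must agree where they overlap, so $P$ and $A$ are analytic outside $\Lambda$. Near the origin $\rho(z)\sim z$, and Eq.~(\ref{one}) extends to $z=0$ by the maximum principle. This proves (a).

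\subsection{Distribution of the zeros}
\label{sec:dist}

By Eq.~(\ref{two}), ${\cal Z}_V$ vanishes exactly when
\beq
P_+-P_-+V^{-1}\ln(A_+/A_-)+O(V^{-2})=(2k+1)\pi i/V .
\eeq
The left side is analytic in $h$, and its derivative tends to $\rho_+-\rho_-\ne0$. It is therefore one-to-one in a small fixed disc, which gives Eq.~(\ref{quant}).

On the negative axis $P_-=\bar P_+$ and $A_-=\bar A_+$, so the solutions of Eq.~(\ref{quant}) are real values of $z$. Each has exactly one zero within $O(V^{-2})$ of it, and that zero must equal its own conjugate. This proves (b).

In particular, every point of $\gamma$ is a limit of zeros. For $T\le T_c$, each positive $z\neq z_e$ has a zero-free neighborhood by Eq.~(\ref{laplace}). Hence $\gamma$ ends at $z_e$, as stated in Sec.~\ref{sec:curve}. By Eq.~(\ref{ode}), $|z_e|$ is the smallest modulus on $\Lambda$, and (e) follows from (a) and (b).

The functions $V^{-1}\ln|{\cal Z}_V|$ are subharmonic and locally uniformly bounded above. By (a) they converge to $\re P$ outside a set of zero area. The compactness theorem for subharmonic functions\cite{hormander} then gives convergence in $L^1_{\rm loc}$. Applying $\nabla^2/2\pi$, we find that the scaled counting measures converge locally to $\nabla^2\re P/2\pi$.

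The function $\re P$ is continuous, and harmonic outside $\Lambda$. The limiting measure is thus given by the jump of its normal derivative, and equals $|\rho_+-\rho_-|\,|dh|/2\pi$ on $\Lambda$. With Eq.~(\ref{ode}) this is Eq.~(\ref{dens}).

The mass in $|z|<R$ is the mean of $\re\rho(z)$ on $|z|=R$, which tends to $1$ as $R\to\infty$. The degree of ${\cal Z}_V$ is $V+O(1)$, so no mass escapes to infinity. Along $\gamma$ the measure is $d\im[P(\rho_l)-P(\rho_g)]/2\pi$. The bracket vanishes at $z_e$, and $P(\rho_g)$ is real at $-r$. The two arcs together therefore have mass $\im P(\rho_l)/\pi$. With (b), this proves (c).

\subsection{Zeros near the ends of the arcs}

Equation~(\ref{below}) is the expansion of Eq.~(\ref{quant}) about $h_e$.

At $T=T_c$ we have $H'=H''=0$ and $H'''=729/8$ at $\rho=1/3$. In Eq.~(\ref{laplace}) we put $h=h_e+sV^{-3/4}$ and $\rho=\frac13+vV^{-1/4}$. Locally uniformly in $s$,
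\beq
V^{-1/4}e^{-VP(1/3)-V^{1/4}s/3}\,{\cal Z}_V\to
\sqrt{\frac3{2\pi}}\int_{-\infty}^\infty e^{sv-243v^4/64}\,dv .
\eeq
Hurwitz's theorem gives Eq.~(\ref{at}).

For $T>T_c$ and $h=h_e$, the only root in $K$ is the double root $\rho_c$. Near it,
\beq
S(\rho_c+u,h)=P(\rho_c)+(\rho_c+u)(h-h_e)-\tfrac13(u/\lambda)^3+O(u^4).
\eeq
Since $H''=-t'/t^2$ and $t$ increases along $L$, $\lambda^3$ is a negative multiple of the upward tangent to $L$. Exactly one cube root therefore lies in the upper half-plane, and it has $\pi/2<\arg\lambda<5\pi/9$.

The three valleys are sectors of half-width $\pi/6$ about the directions $\lambda$ and $\lambda e^{\pm2\pi i/3}$. The first lies above $K$, so the path joins the other two. We put $u=-\lambda vV^{-1/3}$ and $h=h_e+sV^{-2/3}$. The exponent becomes $v^3/3-\lambda sv$, and the path joins the directions $\arg v=\pm\pi/3$. Hence, locally uniformly in $s$,
\beq
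V^{-1/6}e^{-VP(\rho_c)-V^{1/3}\rho_cs}\,{\cal Z}_V\to c\,{\rm Ai}(\lambda s),\qquad c\ne0 .
\eeq
Hurwitz's theorem gives Eq.~(\ref{above}), and the proof is complete.

\section{Concluding Remarks}

We have shown that the zeros of the van der Waals polynomial have a limiting distribution at every temperature, and that it lies on one half-line and two arcs. There are no further curves or stray zeros in any bounded region. The approach to the positive axis seen in Ref.~\onlinecite{vandijk13} takes place at the rate $V^{-1}$ below $T_c$, and $V^{-3/4}$ at $T_c$. Above $T_c$ the arcs stop at the point given by Eq.~(\ref{edge}).

Part (e) of the theorem has a direct physical meaning. The smallest modulus of a zero is the radius of convergence of the fugacity series for $\ln{\cal Z}_V$. Below $T_c$ this radius tends to the condensation fugacity, although the limiting gas branch continues analytically to the spinodal. For the attractive lattice gas the corresponding statement comes from the circle theorem. Here it comes from the inequality (\ref{ode}).

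Our results are asymptotic, and we have not estimated how large $V$ must be for a given accuracy. We have also not located individually the vanishing fraction of zeros which move to infinity with $V$.

\appendix

\section{Two inequalities}

For a function $g(s)$ on $[0,1]$, write $M[g]=g(1)-\int_0^1g\,ds$. Then
\beq
H(\rho)=i\pi-1-2\nu\rho+M\!\left[\frac1{s-\rho}\right].
\eeq
If $\rho_1\ne\rho_2$ are two roots of $H=h$, it follows that
\beq
M\!\left[\frac1{(s-\rho_1)(s-\rho_2)}\right]=2\nu .
\label{dd}
\eeq

\subsection{Real parts}

To prove Eq.~(\ref{ineq1}) it is enough to show that $\re D\ne0$. Indeed, the set of $h$ in question is connected, and $\re D>0$ for large $|\xi|$.

Suppose that the two roots are $\rho_j=x+iy_j$, with $0\le y_1<y_2$. One of them lies to the left of $L$, so $x<1/3$. Let $\rho_*=x+iy_*$ be on $L$, so that $y_*^2=(1-x)(1-3x)$. By Eq.~(\ref{hyp}), $\re H$ increases with $y$ below $y_*$ and decreases above it. Hence $y_1<y_*<y_2$. We show that $\im H(\rho_*)>\theta$. This contradicts Eq.~(\ref{sep}), because $\theta\ge\theta_e$.

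First let $0\le x<1/3$, and put $b=1-x$. The derivative of $\partial_y\im H=\re H'$ with respect to $y^2$ is
\[
-\frac x{(x^2+y^2)^2}-\frac b{(b^2+y^2)^2}+\frac{y^2-3b^2}{(b^2+y^2)^3}.
\]
Since $x\le b$ and $x+b=1$, the first two terms add to at most $-(b^2+y^2)^{-2}$. The sum is therefore negative. So $\im H$ is strictly concave in $y$, and $\im H(\rho_*)>\theta$.

Now let $x<0$, and put $q=s-x>0$. The imaginary part of Eq.~(\ref{dd}) is $M[k]=0$, where
\[
k=\frac q{(q^2+y_1^2)(q^2+y_2^2)}>0 .
\]
Newton's interpolation formula gives
\[
H(\rho_*)-h=(y_*-y_1)(y_2-y_*)\,M\!\left[\frac1{(q-iy_1)(q-iy_2)(q-iy_*)}\right].
\]
The imaginary part of the function in brackets is $k\psi$, with
\[
\psi=\frac{(y_1+y_2+y_*)\,q}{q^2+y_*^2}-\frac{y_1y_2y_*}{q\,(q^2+y_*^2)} .
\]
Because $q\le1-x<y_*$, $\psi$ is strictly increasing in $s$. Using $M[k]=0$, we obtain
\[
M[k\psi]=\int_0^1k\,(\psi|_{s=1}-\psi)\,ds>0 .
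\]
Thus $\im H(\rho_*)>\theta$ in this case also.

\subsection{Imaginary parts}

Suppose that $\rho_g=c-m+iy$ and $\rho_l=c+m+iy$, with $m,y>0$. We show that $\Delta>0$, which proves Eq.~(\ref{ineq2}).

Since $\rho_g$ is to the left of $L$, we have $\theta<\pi-2\nu y$. For $x\ge1$, on the other hand, $\im H-\pi+2\nu y=yM[\,|s-\rho|^{-2}]>0$. Hence $\re\rho_l<1$, and so $c<1$. Put
\[
\sigma=s-c,\qquad B=\sigma^2+m^2+y^2,\qquad v=\frac{2\sigma m}B,\qquad k(\sigma)=\frac{\sigma}{B^2(1-v^2)} .
\]
The imaginary part of Eq.~(\ref{dd}) is $M[k]=0$. The function $k$ is odd, and positive for $\sigma>0$. This forces $c<1/2$, and
\beq
k(1-c)=\int_{|c|}^{1-c}k\,d\sigma .
\label{kk}
\eeq

We evaluate $\Delta=\re\int(h-H)\,d\rho$ along the segment from $\rho_g$ to $\rho_l$, writing $h=\frac12[H(\rho_g)+H(\rho_l)]$. The part of $H$ that is linear in $\rho$ cancels. There remains $\Delta=M[G]$, with the odd function
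\[
G(\sigma)=2m(B-2m^2)\,k-{\rm artanh}\,v=k\,\psi,\qquad
\psi=2m\,[B\,g(v)-2m^2],
\]
where
\[
g(v)=1-\frac{1-v^2}{v}\,{\rm artanh}\,v .
\]
By Eq.~(\ref{kk}),
\[
\Delta=\int_{|c|}^{1-c}k(\sigma)\,[\psi(1-c)-\psi(\sigma)]\,d\sigma .
\]
It is therefore enough to show that $Bg$ is strictly increasing for $\sigma>0$.

With $\kappa=2\sigma^2/B-1$ we find
\[
\sigma\frac{d(Bg)}{d\sigma}=B\,[\,g-\kappa\,(vg'-g)\,],\qquad
vg'-g=2\left(\frac{{\rm artanh}\,v}v-1\right)>0 .
\]
Also $1-\kappa^2=4\sigma^2(m^2+y^2)/B^2\ge v^2$, so that $\kappa\le\sqrt{1-v^2}$. We set $v=\tanh\tau$, with $\tau>0$. Then
\[
g-\kappa(vg'-g)\ge\frac{\sinh\tau\cosh\tau+2\sinh\tau-2\tau\cosh\tau-\tau}{\sinh\tau\cosh\tau}
=\frac1{\sinh\tau\cosh\tau}\sum_{n\ge2}\frac{4^n-4n}{(2n+1)!}\,\tau^{2n+1}>0 ,
\]
as required.

\end{document}
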